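\documentclass[leqno]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\htheta}{\hat\theta}
\newcommand{\stheta}{\tilde\theta}
\newcommand{\sTheta}{\Theta^{\star}}
\newcommand{\bd}{\bar\delta}
\newcommand{\excess}{\mathcal L}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\width}{w}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\E}{E}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{comparison}{Talagrand's comparison inequality}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Least Squares with Error in Variables: A Short Proof}
\author{Claude}
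\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{hirshberg} bounds the distance between a constrained, Tikhonov-regularized least squares estimator and its
deterministic oracle when the covariates carry subgaussian noise with independent rows or independent columns.
We give a short proof of this theorem in its refined form, under a slightly weaker fixed point condition.
The main observation is that the centered loss has subgaussian increments once it is divided by a single random variable,
essentially the largest residual norm near the oracle. One application of Talagrand's comparison inequality then replaces
the separate bounds for matrix deviation, multiplier, bilinear, and chaos processes in the original proof.
\end{abstract}

\section{Introduction}
Synthetic control and counterfactual forecasting estimators regress one part of a noisy panel on another.
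Their covariates are therefore measured with error: the design is $X=A+\varepsilon$ and the outcome is $y=b+\nu$,
for a deterministic signal $[A,b]$ and noise $[\varepsilon,\nu]$.
The main theorem of \citet{hirshberg} says that least squares over a convex set stays close to the minimizer of the expected loss.
The rate depends on a local gaussian width of the set and on the approximate rank of $A$.

The original proof splits the excess loss into several random processes and bounds each one uniformly,
once for independent rows and once for independent columns. Most of the work goes into the processes that are quadratic in the noise,
whose increments are not subgaussian. We keep the loss in one piece and argue in three steps.
\begin{enumerate}
\item We reduce both conclusions of the theorem to a bound on the supremum $S$ of the centered excess loss
over the feasible points of one ellipsoid.
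\item We divide this process by a random variable $H$ that dominates every residual norm on that set.
The ratio has subgaussian increments, so Talagrand's comparison inequality bounds $S/H$.
\item We bound $H$ in terms of $\sqrt S$ and solve for $S$.
\end{enumerate}
Rows and columns are distinguished only in two elementary lemmas about fixed coefficient vectors.
An intercept needs no separate argument.

Section~\ref{sec:related} describes earlier work, Section~\ref{sec:ls} states the concise form of the theorem,
and Section~\ref{sec:sketch} illustrates the idea. The appendix states the refined form and proves it in full.

\section{Related Work}
\label{sec:related}
\subsection{Regression with error-in-variables}
Corrected versions of the lasso for noisy covariates are usually analyzed under restricted eigenvalue conditions \citep{loh,datta}.
The theorem of \citet{hirshberg} needs none. This suits panel data, where estimated weights are compared with oracle weights
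under a factor model \citep{sdid,imbens}.

We know of no proof of that theorem besides the original. For independent rows, it cites the matrix deviation inequality of \citet{liaw}
and the multiplier inequality of \citet{mendelson}. For independent columns, it develops a decoupling inequality for suprema of chaos,
using the lower tail bounds of \citet{latala}, followed by a chaining argument modeled on \citet{kmr} and \citet{dirksen} and a peeling argument.
Both cases also use a version of Chevet's inequality, several applications of Talagrand's theorem, and a two-stage localization.
Of these ingredients we retain only Talagrand's theorem, which we use once.
We do borrow Hirshberg's way of bounding a gaussian width by splitting $A$ at its $R$th singular value.
Localization by rescaling, which both proofs use, is standard \citep[e.g.,][]{bbm}.

\subsection{Suprema of quadratic processes}
The closest work in method is that of \citet{schechtman}, \citet{liaw}, and \citet{plan}.
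They show that $\delta\mapsto\norm{\varepsilon\delta}-(\E\norm{\varepsilon\delta}^2)^{1/2}$ has subgaussian increments and then apply Talagrand's theorem.
They treat gaussian matrices, independent rows, and independent columns of exactly fixed length, respectively.
In our problem, such a result addresses one term of the loss. We follow the same plan for the whole loss,
with a random denominator in place of the square root.

Several smaller steps are also known. Using Bernstein's inequality for moderate deviations and a crude norm bound for large ones
appears in \citet{dirksen} and \citet{liaw}. Bounding a supremum in terms of its own square root appears in \citet{rudelson}, \citet{kmr}, and \citet{hirshberg}.
The random partition and the auxiliary gaussian vector in our lemmas come from the usual proof of the Hanson--Wright inequality \citep{rv}.
That a random denominator can improve tails is the theme of self-normalization \citep{pena}.
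What we have not seen elsewhere is the use of one such denominator to bring an entire quadratic process within the scope of the comparison inequality.

\section{Tikhonov-regularized least squares}
\label{sec:ls}
\subsection{The Estimator}
Let $\Theta\subseteq\R^p$ be convex, let $\Theta_0$ be $\set{0}$ or $\R$, and let $\eta>0$.
Put $\Sigma=n^{-1}\E\varepsilon'\varepsilon$ and let $\psi$ minimize $\E\norm{\varepsilon\psi-\nu}^2$.
The estimator $(\htheta_0,\htheta)$ and the oracle $(\stheta_0,\stheta)$ are minimizers over $\Theta_0\times\Theta$ of, respectively,
\begin{equation}
\label{eq:loss}
\begin{aligned}
\ell(\theta_0,\theta)&=\norm{\theta_0+X\theta-y}^2+n(\eta^2-1)\norm{\Sigma^{1/2}(\theta-\psi)}^2,\\
\E\ell(\theta_0,\theta)&=\norm{\theta_0+A\theta-b}^2+n\eta^2\norm{\Sigma^{1/2}(\theta-\psi)}^2+\E\norm{\varepsilon\psi-\nu}^2 .
\end{aligned}
\end{equation}
When $\eta<1$, the loss $\ell$ need not be convex. We write the oracle's residual as $m+\xi$, where
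\[ m=\stheta_0+A\stheta-b \quad\text{ and }\quad \xi=\varepsilon\stheta-\nu. \]

\subsection{Setting}
\label{sec:setting}
The noise $[\varepsilon,\nu]$ is a mean-zero $n\times(p+1)$ matrix. Let $\Omega=p^{-1}\E\varepsilon\varepsilon'$ and $\Omega_\nu=\E\nu\nu'$.
We take $\Sigma$ to be invertible, as Hirshberg does in whitening the noise.
The letter $c$ stands for a positive universal constant whose value can change between occurrences.
For a random variable $x$, let $\norm{x}_{\psi_2}=\inf\set{t>0:\E\exp(x^2/t^2)\le2}$. For $K\ge1$, call a random vector $x$
\emph{$K$-subgaussian} if $\norm{z'x}_{\psi_2}\le K\norm{z'x}_{L_2}$ for all $z$. We assume one of the following.

\paragraph{Independent rows.}
The rows of $[\varepsilon,\nu]$ are iid, and each of $\varepsilon_{i\cdot}$ and $\varepsilon_{i\cdot}\psi-\nu_i$ is $K$-subgaussian.

\paragraph{Independent columns.}
The columns of $[\varepsilon,\nu]$ are independent and $K$-subgaussian. Those of $\varepsilon$ share a distribution, and for all $t\ge0$,
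\begin{equation}
\label{eq:shell}
P\left(\abs*{\norm{\varepsilon_{\cdot j}}^2-\trace\Omega}\ge t\right)
\le c\exp\set*{-\frac1c\min\left(\frac{t^2}{K^4\norm{\Omega}\trace\Omega},\ \frac{t}{K^2\norm{\Omega}}\right)}.
\end{equation}
This is Hirshberg's assumption that squared column norms concentrate as gaussian ones do; Remark~\ref{rem:misprint} discusses a misprint in his display of it.
In this case $\Sigma=n^{-1}\trace(\Omega)I$.

\medskip
We summarize the noise by three numbers.
\[
\begin{array}{l||l|l}
 & \text{independent rows} & \text{independent columns}\\ \hline
\sigma^2 & \norm{\Sigma} & \norm{\Omega}\\
\tau & \norm{\Sigma^{1/2}(\stheta-\psi)}+\norm{\varepsilon_{i\cdot}\psi-\nu_i}_{L_2} & \norm{\Omega}^{1/2}\norm{\stheta}+\norm{\Omega_\nu}^{1/2}\\
\phi^2 & 1 & n\norm{\Omega}/\trace\Omega
\end{array}
\]
In both cases $\phi\ge1$. In Hirshberg's notation, $\tau=\sigma p_{eff}^{-1/2}=p_{eff,\Sigma}^{-1/2}$.
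He calls the noise \emph{essentially gaussian and spherical} when $K$ and $\phi$ are bounded by universal constants.

\subsection{Formal Results}
For a set $T$, let $\rad(T)=\sup_{t\in T}\norm{t}$ and let $\width(T)=\E\sup_{t\in T}g't$, where $g$ is a standard gaussian vector.
Let $\sigma_k(A)$ be the $k$th largest singular value of $A$, or zero if $k>\rank(A)$, and let
\[ \sTheta_s=\set{\theta-\stheta:\ \theta\in\Theta,\ \norm{\Sigma^{1/2}(\theta-\stheta)}\le s}. \]

\begin{theorem}[{\citealp[Theorem 1]{hirshberg}}]
\label{thm:concise}
Suppose the noise is essentially gaussian and spherical. Let $s>0$, $v\ge1$, and $w\ge\width(\sTheta_s)$.
Let $R$ be $\rank(A)$ or any other nonnegative integer with $\sigma_{R+1}(A)\,w\le R(s+v\tau)$. If $\eta_R^2:=\eta^2-cR/n>0$ and
\[
s^2\ge c\left[\frac{v^2\sigma^2w^2}{\min(\eta_R^2,\eta_R^4)\,n}+\frac{v^2\tau^2R+v\sigma(\norm{m}+\sqrt n\,\tau)\,w}{\eta_R^2\,n}\right],
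\]
then with probability at least $1-4\exp[-c^{-1}\min\set{v^2\sigma^2w^2/s^2,\ v^2R,\ n}]$,
\[ \norm{\Sigma^{1/2}(\htheta-\stheta)}\le s\quad\text{ and }\quad\norm{\htheta_0-\stheta_0+A(\htheta-\stheta)}\le\eta\sqrt n\,s. \]
\end{theorem}
The original fixed point condition has a further term, $(v^2\tau^2R)^{1/2}/(\eta_R^2n)$, which we do not need.
Theorem~\ref{thm:refined} in the appendix allows arbitrary $K$ and $\phi$.

\begin{remark}
\label{rem:misprint}
As printed in \citet{hirshberg}, condition \eqref{eq:shell} lacks the factor $\norm{\Omega}$ in its first denominator.
Scale invariance calls for this factor, and so does the Hanson--Wright inequality, which he cites to verify the condition for gaussian noise.
The printed condition implies \eqref{eq:shell} when $\norm{\Omega}\ge1$. For small $\norm{\Omega}$, reading it literally would make the theorem false.

To see this, take $p=1$, $A=0$, $b=0$, $\Theta_0=\set0$, $\Theta=[-1,1]$, and $\eta^2=1/2$.
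Let $\nu\sim N(0,n^{-4}I)$ and $\varepsilon=(2/n)^{1/2}B\zeta$, where $B$ is Bernoulli$(1/2)$, $\zeta$ is uniform on $\set{-1,1}^n$, and $\nu,B,\zeta$ are independent.
Then $\abs{\norm{\varepsilon}^2-\trace\Omega}=\trace\Omega=1$, so the printed condition, with the usual leading factor $2$, holds for a constant $K$.
With $R=w=1$, $v=n^{1/4}$, and $s=cn^{-3/4}$, the original statement would give $\abs{\htheta}\le cn^{-1/4}$ with probability tending to one.
But when $B=0$, the loss is $\norm{\nu}^2-\theta^2/2$ and $\abs{\htheta}=1$.
\end{remark}

\section{Proof Sketch}
\label{sec:sketch}
The idea is easiest to see when $A$, $b$, $\nu$, and $\stheta$ vanish, there is no intercept, and the rows are independent with $\Sigma=I$ and $K\le c$.
The centered excess loss is then $Z(\delta)=\norm{\varepsilon\delta}^2-n\norm{\delta}^2$, and we want to bound $S=\sup_{\sTheta_s}\abs{Z}$.

A difference of squares factors through the midpoint. With $h=\delta_1-\delta_2$,
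\[ Z(\delta_1)-Z(\delta_2)=2(U'V-\E U'V)\quad\text{ for }\quad U=\varepsilon(\delta_1+\delta_2)/2,\quad V=\varepsilon h. \]
By Bernstein's inequality, the $L_q$ norm of this increment is at most $cs\norm{h}(\sqrt{nq}+q)$. This is subgaussian growth while $q\le n$.
For $q>n$ we use $\abs{U'V}\le\norm{U}\norm{V}$ instead. In that range $\norm{V}$ has $L_q$ norm at most $c\sqrt q\norm{h}$,
so the only obstacle is the factor $\norm{U}$. We divide it out, for all pairs at once, using
\[ H=\sqrt n\,s+\sup_{\delta\in\sTheta_s}\norm{\varepsilon\delta}. \]
The increments of $Z/H$ have $\psi_2$ norm at most $c\norm{h}$. Talagrand's comparison inequality asks for nothing else,
and gives $S\le cH\omega$ for $\omega=\width(\sTheta_s)+us$ with probability at least $1-3e^{-u^2}$.
Because $H\le2\sqrt n\,s+\sqrt S$, it follows that $S\le c(\sqrt n\,s\,\omega+\omega^2)$.

In general the full residual takes the place of $\varepsilon\delta$. This adds two terms to the increment.
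Both are linear in the noise and hence already subgaussian.

\appendix

\section{Refined Results}
\subsection{Definitions}
Let $\Gamma=\phi\Sigma^{1/2}$ and $d=n/\phi^2$. With independent rows, $\Gamma=\Sigma^{1/2}$ and $d=n$.
With independent columns, $\Gamma=\norm{\Omega}^{1/2}I$ and $d=\trace\Omega/\norm{\Omega}$.
For $\bd=(\delta_0,\delta)\in\R\times\R^p$, let
\[ \bar A\bd=\delta_01_n+A\delta\quad\text{ and }\quad N(\bd)=\left(\norm{\bar A\bd}^2+n\eta^2\norm{\Sigma^{1/2}\delta}^2\right)^{1/2}. \]

\subsection{Results}
\begin{theorem}
\label{thm:refined}
There is a universal constant $c_0$ for which the following holds in the setting of Section~\ref{sec:setting}.
Let $s>0$, $v\ge1$, and $w_\Sigma\ge\width(\Gamma\sTheta_s)$. Let $R\ge0$ be an integer with $\eta_R^2:=\eta^2-c_0K^2\phi^2R/n>0$. Suppose that
\begin{gather}
\label{eq:fixed}
\eta_R^2ns^2\ge c_0\left[\frac{K^4v^2w_\Sigma^2}{\eta^2}+K^2v^2w_\Sigma^2+Kv(\norm{m}+K\sqrt n\,\tau)w_\Sigma+K^2v^2\tau^2R\right],\\
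\label{eq:rank}
\sigma_{R+1}(A)\width(\sTheta_s)\le R(\phi s+v\tau).
\end{gather}
Then with probability at least $1-4\exp[-\min\set{v^2\phi^{-2}w_\Sigma^2/s^2,\ v^2R,\ n}]$,
\[ N(\htheta_0-\stheta_0,\ \htheta-\stheta)\le\eta\sqrt n\,s. \]
\end{theorem}

This implies the refined theorem of \citet[Theorem 4]{hirshberg}. His fixed point condition is more demanding than \eqref{eq:fixed}:
it has $\set{1+\phi(R/n)^{1/2}}^2/\eta_R^2$ in place of $1/\eta^2$, and it has the additional term $Kv\tau\sqrt R$.
His probability bound has $\phi^{-4}$ in place of $\phi^{-2}$. His two conclusions bound the two parts of $N$ separately.

Theorem~\ref{thm:concise} is the case $K,\phi\le c$ and $w_\Sigma=\sigma w$.
This choice is allowed because $\width(\Gamma\sTheta_s)\le\norm{\Gamma}\width(\sTheta_s)$ and $\norm{\Gamma}=\sigma$.

\section{Proof of Refined Results}
We use the comparison inequality and the two lemmas stated in Appendix~\ref{sec:lemmas}. No constant $c$ below depends on $c_0$.
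The claim is vacuous for $R=0$, so let $R\ge1$.

Let $D=(\Theta_0\times\Theta)-(\stheta_0,\stheta)$ be the set of feasible deviations from the oracle, and put
\[ r=\eta\sqrt n\,s\quad\text{ and }\quad T=\set{\bd\in D:N(\bd)\le r}. \]
The set $T$ is bounded, convex, and contains zero. Its elements satisfy $\norm{\bar A\bd}\le r$, $\delta\in\sTheta_s$, and $\norm{\Gamma\delta}\le\phi s$.
The residual and the excess loss at $\bd$ are
\[ \rho(\bd)=(m+\bar A\bd)+(\xi+\varepsilon\delta)\quad\text{ and }\quad
\excess(\bd)=\ell(\stheta_0+\delta_0,\stheta+\delta)-\ell(\stheta_0,\stheta). \]
The penalty is deterministic, so the centered excess loss $Z=\excess-\E\excess$ is
\begin{equation}
\label{eq:Z}
Z(\bd)=\norm{\rho(\bd)}^2-\norm{\rho(0)}^2-\E\norm{\rho(\bd)}^2+\E\norm{\rho(0)}^2 .
\end{equation}
Let $S=\sup_T\abs{Z}$, which is finite.

\subsection{Localizing}
It suffices to show that $S<r^2/6$ with the stated probability.
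By \eqref{eq:loss}, $\E\excess$ is $N^2$ plus a linear function. That function is nonnegative on $D$, because zero minimizes $\E\excess$ over this convex set.
Hence $\E\excess\ge N^2$ on $D$.
Any point of $D\setminus T$ has the form $t\bd$ with $t>1$, $\bd\in T$, and $N(\bd)=r$. As $Z$ is a quadratic polynomial that vanishes at zero,
\[ Z(t\bd)=t(2t-1)Z(\bd)-4t(t-1)Z(\bd/2). \]
Thus $\excess(t\bd)\ge t^2(r^2-6S)$. If $S<r^2/6$, this exceeds $\excess(0)=0$, and every minimizer of $\excess$ over $D$ lies in $T$.

\subsection{Bounding $S$}
Define
\[ \alpha=K(\tau+\phi s),\qquad a=\norm{m}+r+K\sqrt n(\tau+s),\qquad H=a+\sup_{\bd\in T}\norm{\rho(\bd)}. \]
Fix $\bd_1,\bd_2\in T$, with difference $\bar h=(h_0,h)=\bd_1-\bd_2$ and midpoint $\bd\in T$.
Write $\rho(\bd)=\mu+U$, where $\mu=m+\bar A\bd$ and $U=\xi+\varepsilon\delta$, and let $V=\varepsilon h$.
Since $\norm{\rho(\bd_1)}^2-\norm{\rho(\bd_2)}^2=2(\mu+U)'(\bar A\bar h+V)$,
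\[ Z(\bd_1)-Z(\bd_2)=2\mu'V+2U'\bar A\bar h+2(U'V-\E U'V). \]
We have $\norm{\mu}\le\norm{m}+r$ and $\alpha\sqrt d=K\sqrt n(\tau/\phi+s)$, so $\norm{\mu}+\alpha\sqrt d\le a$.
For every realization of the noise, then, $H\ge a$ and $H\ge a+\norm{\mu+U}\ge\norm{U}+\alpha\sqrt d$. Therefore
\[
\frac{\abs{Z(\bd_1)-Z(\bd_2)}}{2H}\le\frac{\abs{\mu'V}}{a}+\frac{\abs{U'\bar A\bar h}}{a}+\frac{\abs{U'V-\E U'V}}{\norm{U}+\alpha\sqrt d}.
\]
By \eqref{eq:marginals}, the first two terms have $\psi_2$ norms at most $cK\norm{\Gamma h}$ and $c(\alpha/a)\norm{\bar A\bar h}$.
By Lemma~\ref{lem:product}, the third has $\psi_2$ norm at most $cK\norm{\Gamma h}$. So
\[
\norm*{\frac{Z(\bd_1)}{H}-\frac{Z(\bd_2)}{H}}_{\psi_2}\le c\norm{F\bar h}
\quad\text{ for the injective linear map }\quad F\bar h=\left(K\Gamma h,\ \frac{\alpha}{a}\bar A\bar h\right).
\]
Here $\width(FT)\le Kw_\Sigma+(\alpha/a)\width(\bar AT)$ and $\rad(FT)\le K\phi s+(\alpha/a)r$.
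Apply the comparison inequality to $Z/H$ with $u=\min\set{vw_\Sigma/(\phi s),\ v\sqrt R}$. With probability at least $1-3e^{-u^2}$,
\begin{equation}
\label{eq:ratio}
S\le c\,\frac{H}{a}\,\Delta\quad\text{ where }\quad\Delta=aK(w_\Sigma+u\phi s)+\alpha\set{\width(\bar AT)+ur}.
\end{equation}

It remains to remove $H$. For $\bd\in T$ we have $\E\norm{\varepsilon\delta}^2\le ns^2$, so \eqref{eq:norms} with $q=2$ gives $\E\norm{\rho(\bd)}^2\le ca^2$.
By \eqref{eq:norms} with $q=n$ and Markov's inequality, $\norm{\rho(0)}\le\norm{m}+\norm{\xi}\le ca$ with probability at least $1-e^{-n}$.
On that event, \eqref{eq:Z} gives $\norm{\rho(\bd)}^2\le S+ca^2$ throughout $T$, and so $H\le ca+\sqrt S$.
Because $a\ge r$, \eqref{eq:ratio} then implies $S\le c\Delta+c(\Delta/r)\sqrt S$. Solving,
\begin{equation}
\label{eq:S}
S\le c(\Delta+\Delta^2/r^2)\quad\text{ with probability at least }\quad1-3e^{-u^2}-e^{-n}.
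\end{equation}

\subsection{Bounding $\Delta$}
Let $\Pi$ be the orthogonal projection onto the span of $1_n$ and the leading $R$ left singular vectors of $A$ (all of them, if there are fewer).
The set $\Pi\bar AT$ lies in a ball of radius $r$ and dimension at most $R+1$.
The set $(I-\Pi)\bar AT$ lies in $(I-\Pi)A\sTheta_s$, and $\norm{(I-\Pi)A}\le\sigma_{R+1}(A)$. By \eqref{eq:rank},
\[ \width(\bar AT)\le\sqrt{R+1}\,r+\sigma_{R+1}(A)\width(\sTheta_s)\le2\sqrt R\,r+R(\phi s+v\tau). \]
Let $W=Kvw_\Sigma$ and $\kappa=K\sqrt R(\phi s+v\tau)$. From $\alpha\sqrt R\le\kappa$ and our choice of $u$,
\[ K(w_\Sigma+u\phi s)\le2W,\qquad\alpha\width(\bar AT)\le2\kappa r+\kappa^2,\qquad\alpha u\le\kappa+W. \]
Expanding $a$ and using $\sqrt n\,s=r/\eta$, we get
\[ \Delta\le2W(\norm{m}+K\sqrt n\,\tau)+\kappa^2+(2KW/\eta+3W+3\kappa)\,r. \]
On the other hand, $\eta_R^2ns^2=r^2-c_0K^2\phi^2Rs^2$, so \eqref{eq:fixed} implies
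\[ (KW/\eta)^2+W^2+W(\norm{m}+K\sqrt n\,\tau)+\kappa^2/2\le r^2/c_0. \]
Hence $\Delta\le14r^2/\sqrt{c_0}$ for $c_0\ge1$. If $c_0$ is large enough, \eqref{eq:S} gives $S<r^2/6$ with the stated probability. \qed

\section{Lemmas}
\label{sec:lemmas}
The only bound on a non-gaussian supremum that we cite is the tail form of the theorem of \citet{talagrand}.
See \citet[Theorems 8.5.5 and 8.6.1]{hdp}, or apply the statement in \citet[Theorem 4.2]{plan} to the set $FT$.
It assumes neither independence nor centering.

\begin{comparison}
Let $T\subset\R^k$ be a bounded set containing zero and let $F$ be an injective linear map into a Euclidean space.
Let $(Y_t)_{t\in T}$ have continuous paths, with $Y_0=0$ and $\norm{Y_{t_1}-Y_{t_2}}_{\psi_2}\le\norm{F(t_1-t_2)}$ for all $t_1,t_2\in T$.
Then for each $u\ge0$, with probability at least $1-3e^{-u^2}$,
\[ \sup_{t\in T}\abs{Y_t}\le c\set{\width(FT)+u\rad(FT)}. \]
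\end{comparison}

We also use the following textbook facts \citep[Chapters 2, 5, and 7]{hdp}.
Here $q\ge1$, $M$ is a matrix, and $\norm{x}_{L_q}=(\E\norm{x}^q)^{1/q}$ for a random vector $x$.
\begin{itemize}
\item For a random variable $x$, $\norm{x}_{\psi_2}$ and $\sup_{q\ge1}q^{-1/2}\norm{x}_{L_q}$ agree up to universal factors.
\item (Hoeffding) For independent mean-zero $x_i$, $\norm{\sum_ix_i}_{\psi_2}^2\le c\sum_i\norm{x_i}_{\psi_2}^2$.
\item (Bernstein) For $n$ independent pairs $(x_i,y_i)$ with $\norm{x_i}_{\psi_2}\le\alpha$ and $\norm{y_i}_{\psi_2}\le\beta$,
$\norm{\sum_i(x_iy_i-\E x_iy_i)}_{L_q}\le c\alpha\beta(\sqrt{nq}+q)$.
\item (Gaussian concentration) For standard gaussian $g$, $\norm{Mg}_{L_q}\le\norm{M}_F+c\sqrt q\norm{M}$.
\item (Sudakov--Fernique) $\width(MT)\le\norm{M}\width(T)$.
\end{itemize}

Neither of our lemmas involves a supremum. The first records the size of the noise in a fixed direction.

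\begin{lemma}
\label{lem:linear}
For fixed $z\in\R^n$, $h\in\R^p$, and $q\ge1$,
\begin{align}
\label{eq:marginals}
\norm{z'\varepsilon h}_{\psi_2}&\le cK\norm{\Gamma h}\norm{z}, & \norm{z'\xi}_{\psi_2}&\le cK\tau\norm{z},\\
\label{eq:norms}
\norm{\varepsilon h}_{L_q}&\le cK\norm{\Gamma h}(\sqrt d+\sqrt q), & \norm{\xi}_{L_q}&\le cK\tau(\sqrt n+\sqrt q).
\end{align}
\end{lemma}

The second says that an inner product of two noise vectors is subgaussian after normalization.

\begin{lemma}
\label{lem:product}
Fix $\delta,h\in\R^p$ and a positive number $\alpha\ge K(\tau+\norm{\Gamma\delta})$. For $U=\xi+\varepsilon\delta$ and $V=\varepsilon h$,
\[ \norm*{\frac{U'V-\E U'V}{\norm{U}+\alpha\sqrt d}}_{\psi_2}\le cK\norm{\Gamma h}. \]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:linear}}
Let $C$ be the covariance matrix of $\varepsilon h$. It is $\norm{\Sigma^{1/2}h}^2I_n$ with independent rows and $\norm{h}^2\Omega$ with independent columns.
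In both cases $\norm{C}=\norm{\Gamma h}^2$ and $\trace C=d\norm{\Gamma h}^2$.
Hoeffding's inequality, applied across rows or columns, gives $\norm{z'\varepsilon h}_{\psi_2}\le cK\norm{C^{1/2}z}$. This implies the first bound in \eqref{eq:marginals}.

The second follows by the triangle inequality. With independent columns, use $\xi=\varepsilon\stheta-\nu$.
With independent rows, use $\xi=\varepsilon(\stheta-\psi)+(\varepsilon\psi-\nu)$ and apply Hoeffding's inequality to the independent entries of the last vector.

Now suppose that a random vector $x$ satisfies $\norm{z'x}_{\psi_2}\le\norm{Mz}$ for all $z$, and let $g$ be an independent standard gaussian vector.
Conditioning first on $x$ and then on $g$,
\[ \sqrt q\norm{x}_{L_q}\le c\norm{g'x}_{L_q}\le c\sqrt q\norm{Mg}_{L_q}\le c\sqrt q\left(\norm{M}_F+\sqrt q\norm{M}\right). \]
Taking $M=cKC^{1/2}$ for $x=\varepsilon h$ and $M=cK\tau I_n$ for $x=\xi$ gives \eqref{eq:norms}. \qed

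\subsection{Proof of Lemma~\ref{lem:product}}
Let $\beta=K\norm{\Gamma h}$. We check below that
\begin{equation}
\label{eq:moderate}
\abs{\E U'V}\le c\alpha\beta d\quad\text{ and }\quad\norm{U'V-\E U'V}_{L_q}\le c\alpha\beta\sqrt{dq}\quad\text{ for }1\le q\le d.
\end{equation}
Given this, the ratio in the lemma has $L_q$ norm at most $c\beta\sqrt q$ for every $q\ge1$, which is the claim.
For $q\le d$, bound its denominator below by $\alpha\sqrt d$.
For $q>d$, the Cauchy--Schwarz inequality bounds its absolute value by $\norm{V}+c\beta\sqrt d$, and \eqref{eq:norms} applies.

\paragraph{With independent rows.}
The pairs $(U_i,V_i)$ are independent, and $\norm{U_i}_{\psi_2}\le c\alpha$ and $\norm{V_i}_{\psi_2}\le c\beta$ by \eqref{eq:marginals}.
As $d=n$, \eqref{eq:moderate} follows from $\abs{\E U_iV_i}\le c\alpha\beta$ and Bernstein's inequality.

\paragraph{With independent columns.}
Write $U=\varepsilon x-\nu$ for $x=\stheta+\delta$, and note that $K(\norm{\Gamma x}+\norm{\Omega_\nu}^{1/2})\le\alpha$.
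Then $\abs{\E U'V}=\abs{x'h}\trace\Omega\le d\norm{\Gamma x}\norm{\Gamma h}\le\alpha\beta d$.

For $J\subseteq\set{1,\dots,p}$, let $x_J$ be $x$ with its entries outside $J$ set to zero.
For $j\ne k$, a quarter of all such sets contain $j$ and not $k$. Hence
\[
U'V-\E U'V=\sum_jx_jh_j\left(\norm{\varepsilon_{\cdot j}}^2-\trace\Omega\right)
+\frac{4}{2^p}\sum_J(\varepsilon x_J)'(\varepsilon h_{J^c})-\nu'\varepsilon h.
\]
We apply the triangle inequality in $L_q$, for $q\le d$, to all of these terms.
Integrating \eqref{eq:shell} shows that $\norm{\varepsilon_{\cdot j}}^2-\trace\Omega$ has $L_q$ norm at most $cK^2\norm{\Omega}(\sqrt{dq}+q)$.
Since $\sum_j\abs{x_jh_j}\le\norm{x}\norm{h}$, the first sum contributes at most $c\alpha\beta\sqrt{dq}$.

Each remaining inner product has the form $U_*'V_*$ with $U_*$ and $V_*$ independent.
Because $\Gamma$ is a multiple of the identity, $\norm{\Gamma x_J}\le\norm{\Gamma x}$ and $\norm{\Gamma h_{J^c}}\le\norm{\Gamma h}$.
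Lemma~\ref{lem:linear} and the assumption on $\nu$ therefore give $\norm{z'U_*}_{\psi_2}\le c\alpha\norm{z}$ for all $z$ and $\norm{V_*}_{L_q}\le c\beta\sqrt d$.
Conditioning on $V_*$,
\[ \norm{U_*'V_*}_{L_q}\le c\alpha\sqrt q\,\norm{V_*}_{L_q}\le c\alpha\beta\sqrt{dq}. \]
The absolute values of the coefficients of these products sum to five, so \eqref{eq:moderate} follows. \qed

\end{document}
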